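\documentclass[fontsize=12pt,a4paper,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand\mi{\mathrm{i}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbf{D}}
\newcommand\T{\mathcal{T}}
\renewcommand\Re{\mathrm{Re}\,}
\renewcommand\Im{\mathrm{Im}\,}

\begin{document}

\title{Polynomial vector fields and planar trees:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Consider $\dot w=f(w)$ in real time, for a generic complex polynomial $f$ of degree $d$. The phase portraits on the Poincar\'e disk correspond, one-to-one, to the planar trees with $d$ vertices. We give a short and complete proof of this classification, in the form stated by Fiedler.

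\smallskip\noindent
The realization of all trees is usually obtained by uniformizing a surface glued from strips. Fiedler instead sketches an induction which moves a distant zero through a cycle of bifurcations. We keep the distant zero fixed and follow a single orbit. For large $a>0$, the orbit of $\dot w=g(w)(1-w/a)$ through $a/2$ attaches a leaf to the tree of $g$, at a position which can be prescribed. This takes one estimate of angles and continuous dependence of solutions.
\end{abstract}

\section{Introduction and main results}

\subsection{ODE setting}

How many different phase portraits can a complex polynomial produce?

Fiedler \cite{Fie24} arrives at this question from the study of blow-up in nonlinear heat and Schr\"odinger equations. Spatially homogeneous solutions lead to
\begin{equation}\label{ODE}
\dot w=f(w),\qquad w\in\C,
\end{equation}
where $f$ is a polynomial of degree $d=n+1\geq2$ with simple zeros $e_0,\dots,e_n$. We denote the flow in real time $r$ by $\Phi^r$. Locally, any primitive $t$ of $\omega=dw/f(w)$ is a coordinate in which orbits run horizontally at unit speed.

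The form $\omega$ is holomorphic at $w=\infty$, so its residues $\eta_j=1/f'(e_j)$ have sum zero. Following \cite{Fie24}, we call $f$ \emph{strongly nondegenerate} if
\begin{equation}\label{SN}
\sum_{j\in J}\Re\eta_j\neq0\qquad\text{for all }\ \emptyset\neq J\subsetneq\{0,\dots,n\}.
\end{equation}
Each $e_j$ is then a \emph{source}, $\Re\eta_j>0$, or a \emph{sink}, $\Re\eta_j<0$. We allow any leading coefficient. A substitution $w\mapsto cw$ makes $f$ monic and does not change the residues.

\subsection{Poincar\'e compactification}\label{Poin}

Let $f$ be monic. Near $w=\infty$ we have
\begin{equation}\label{tinf}
t(w)=\int_\infty^w\omega=-\tfrac1n\,\zeta^n,\qquad \zeta=w^{-1}\bigl(1+O(w^{-1})\bigr),
\end{equation}
for a holomorphic coordinate $\zeta$. The curves $\Im t=0$ cut a small neighborhood of $\infty$ into $2n$ \emph{sectors}, and $t$ maps each sector bijectively onto an upper or lower half disk. We shrink the neighborhood whenever convenient.

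Hence exactly $n$ \emph{blow-up orbits} end at $\infty$, and exactly $n$ \emph{blow-down orbits} start there. These \emph{separatrices} reach $\infty$ in finite time. Their asymptotic directions are $\arg w=k\pi/n$, with even $k$ for blow-up and odd $k$ for blow-down.

The \emph{Poincar\'e disk} $\D$ is $\C$ together with the circle of directions at infinity. The orbits on that circle are the $2n$ points $k\pi/n$, called \emph{saddles}, and the open arcs between them. By \eqref{tinf}, each sector acquires one such arc, parametrized by $\arg t$. Two polynomials are \emph{orbit equivalent} if an orientation preserving homeomorphism of $\D$ maps the orbits of one onto the orbits of the other, as sets. Thus $f$ and $-f$ are orbit equivalent.

\subsection{Classification and realization}

A \emph{planar tree} is an unlabeled, unrooted, undirected tree embedded in the plane. Two planar trees are \emph{equivalent} if an orientation preserving homeomorphism of the plane maps one onto the other. This is the same as a graph isomorphism which preserves the cyclic order of the edges at each vertex.

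Classes of planar trees with $n$ edges correspond to \emph{chord diagrams}, that is, to $n$ disjoint chords between $2n$ equidistant points of a circle, up to rotation. To obtain the diagram, walk once around the tree and pair the two passages along each edge. To recover the tree, put a vertex in each face of the diagram and an edge across each chord.

A \emph{heteroclinic orbit} will mean an orbit in $\C$ from a source to a sink. The \emph{tree portrait} $\T(f)$ has the vertices $e_j$. For each pair of vertices joined by heteroclinic orbits, we choose one of these orbits as an edge.

\begin{thm}\label{Class}
For strongly nondegenerate $f$, the portrait $\T(f)$ is a planar tree whose class does not depend on the choice of edges. Two strongly nondegenerate polynomials are orbit equivalent if and only if their tree portraits are equivalent.
\end{thm}

\begin{thm}\label{Real}
Every planar tree with $d\geq2$ vertices is equivalent to $\T(f)$, for some monic, strongly nondegenerate $f$ of degree $d$.
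\end{thm}

So the phase portraits of degree $d$ are in bijection with the planar trees with $d$ vertices, and with the diagrams of $d-1$ chords. This is the classification in \cite{Fie24}, theorems 1.3 and 1.4. The resulting counts are $1,1,2,3,6,14,34,\dots$; see \cite{Wal72,Tom13}.

The classification goes back to Douady, Estrada, and Sentenac \cite{DES05}, who work with labeled separatrices. See \cite{GR24} for a summary, and Branner and Dias \cite{BD10} for the extension to all polynomials. The strips of section \ref{PfClass}, and their comparison by affine maps, are ideas from this theory. We prove everything we need about them.

The plan to prove theorem \ref{Real} by adding one distant zero for each leaf is Fiedler's; see the sketch in \cite{Fie24}, section 4.6. Godin and Rousseau \cite{GR24} also add a distant real zero, to count portraits of real polynomials. Martin, Savitt, and Singer \cite{MSS07} use distant roots in a related induction for harmonic curves. The contribution of the present note is the proof of lemma \ref{leaf}, which locates the new leaf by means of one orbit.

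\subsection{Prescribing linearizations}

Theorem 1.1 of \cite{Fie24} is independent of the classification. We include it because it also has a very short proof.

\begin{thm}\label{Res}
Let $d\geq 2$. Suppose $\eta_0,\dots,\eta_{d-1}\in\C$ have sum zero, but no nonempty proper subfamily has sum zero. Then some monic polynomial $f$ of degree $d$ has simple zeros $e_j$ with $f'(e_j)=1/\eta_j$.
\end{thm}

In terms of the fixed point multipliers of $w\mapsto w-f(w)$, this result is due to Fujimura \cite{Fuj07}; see also Sugiyama \cite{Sug17}. They count the solutions by projective intersection theory. Our proof reduces that approach to what is needed for existence.

\subsection{Outline}

Sections \ref{PfClass}, \ref{PfReal}, and \ref{PfRes} prove theorems \ref{Class}, \ref{Real}, and \ref{Res}, respectively. Section \ref{Dis} compares the proofs with earlier ones and weakens assumption \eqref{SN}.

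\section{Proof of classification}\label{PfClass}

Let $f$ be strongly nondegenerate. Around the equilibria $e$, fix disjoint closed round disks on which
\[
\tfrac{d}{dr}\log|w-e|=\Re\frac{f(w)}{w-e}\neq0,
\]
and call their boundary circles $C_e$. The \emph{basin} of $e$ is the open set of points which tend to $e$, in forward time for a sink and in backward time for a source. Convergence is uniform on compact subsets. Every nonstationary orbit in the basin crosses $C_e$ exactly once, and transversely. The crossing point therefore depends continuously on the initial point and on the vector field.

\subsection{Limits of orbits}

\begin{lem}\label{limits}
Every nonstationary orbit in $\C$ is heteroclinic, or runs from a source to $\infty$, or runs from $\infty$ to a sink.
\end{lem}

\begin{proof}
Let $\delta>0$ be the minimum of $2\pi|\sum_{j\in J}\Re\eta_j|$ over the sets $J$ in \eqref{SN}. By the residue theorem, the integral of $\omega$ over a piecewise smooth Jordan curve in $\widehat\C\setminus\{e_0,\dots,e_n\}$ is either zero or has imaginary part of modulus at least $\delta$. It is therefore never of the form
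\begin{equation}\label{never}
T+\mi s,\qquad T>0,\quad |s|<\delta.
\end{equation}
This excludes an orbit from $\infty$ to $\infty$, whose integral would be its lifetime $T$.

Suppose an orbit has a forward or backward limit point $p\in\C$ with $f(p)\neq0$. In the coordinate $t$, take a vertical segment through $p$ of length less than $\delta$. The orbit crosses it infinitely often. The piece between two consecutive crossings, closed up along the segment, is a Jordan curve with integral \eqref{never}. This is impossible. Each limit set in $\widehat\C$ is thus contained in $\{e_0,\dots,e_n,\infty\}$. Being connected, it is a single point.
\end{proof}

\subsection{Strips}

For $\Im\tau>0$, let $S(\tau)=\{0\leq\Im t\leq\Im\tau\}$. The \emph{corners} $0$ and $\tau$ divide the boundary of this strip into four half lines, which we call \emph{sides}.

\begin{lem}\label{strips}
There are continuous maps $F_k:S(\tau_k)\to\widehat\C$, $1\leq k\leq n$, with the following properties.
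\begin{itemize}
\item[(i)] On the open strips, the $F_k$ are injective holomorphic solutions of $F'=f(F)$. Their images, called \emph{zones}, partition the union of the heteroclinic orbits.
\item[(ii)] On a half disk centered at either corner, $F_k$ inverts the time function \eqref{tinf} of a sector, up to translation. The left sides parametrize blow-up orbits by time, and the right sides parametrize blow-down orbits.
\item[(iii)] $F_k$ tends uniformly to a source for $\Re t\to-\infty$, and to a sink for $\Re t\to+\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Every sink $e$ receives a blow-down orbit. Otherwise, by lemma \ref{limits}, the connected set $C_e$ lies in the basin of one source $e'$. The maps $\Phi^{-r}$, $r>0$, are then holomorphic on the closed disk around $e$ and converge uniformly to $e'$ on its boundary. The maximum principle gives $e=\Phi^{-r}(e)\to e'$, a contradiction.

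The $n$ blow-down orbits therefore cut the circles around the sinks into $n$ open arcs. The orbits through these arcs are exactly the heteroclinic ones, each met once. Along such an arc $A$, choose a primitive $t$ of $\omega$. By transversality, $\Im t$ is strictly monotone on $A$. Hence
\[
F(t(w)+r):=\Phi^r(w),\qquad w\in A,\ r\in\mathbb R,
\]
defines an injective map on an open horizontal strip. Locally it inverts a primitive of $\omega$. This proves (i).

At the two ends of $A$, the same formula extends $F$ to two right half lines, which parametrize blow-down orbits. After a translation, these half lines start at $0$ and $\tau$. Near small $t>0$, uniqueness of solutions shows that $F$ is a branch of the inverse of \eqref{tinf}. By the identity theorem, this remains true on an upper half disk at $0$. So $F$ extends continuously to $0$ and to small $t<0$, where it follows a blow-up orbit. That orbit exists for all backward time, by lemma \ref{limits}. Therefore $F(t-r)=\Phi^{-r}(F(t))$ extends $F$ continuously to the whole left side. The same argument applies at $\tau$, which proves (ii).

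A vertical cross section of the closed strip, to the left of both corners, has a compact connected image which is covered by the basins of sources. The image thus lies in one basin. The same holds on the right, with sinks. This proves (iii).
\end{proof}

\subsection{Orbit equivalence}

\begin{proof}[Proof of theorem \ref{Class}]
Compactify each strip to a \emph{hexagon}: add the two \emph{ends} $\Re t=\pm\infty$, and replace each corner by its half circle of directions. By (ii) and (iii), the $F_k$ extend to continuous maps of the hexagons into $\D$. The union of their images is compact and dense, hence all of $\D$. So $\D$ is a topological quotient of the disjoint union of the hexagons.

We list the identifications. By (i), the $2n$ corners occupy different sectors, and hence each sector once. Each separatrix, with its saddle, is therefore the image of exactly two sides. They are matched by distance from their corners. Zones are open and disjoint, and each meets the circle around its source, or sink, in a connected set. Hence the separatrices at an equilibrium $e$ cut $C_e$ into arcs, one for each zone with an end at $e$. Along $C_e$, the height $\Im t$ increases counterclockwise for a source, and clockwise for a sink. This gives the complete gluing rule:
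\begin{quote}
The ends at $e$ are identified. At $e$, the upper side of each strip is glued to the lower side of the next strip, taken counterclockwise at a source and clockwise at a sink.
\end{quote}

Choose one orbit in each zone. We obtain a planar graph with $n+1$ vertices and $n$ edges. It is connected, because $\D$ is connected and hexagons whose images meet have a common end. It is therefore a tree. In particular, different zones join different pairs of equilibria, so this tree is $\T(f)$. The cyclic order of its edges at $e$ is that of the zones along $C_e$, regardless of the choices.

An orbit equivalence maps a tree portrait onto a tree portrait, by definition. Conversely, let $\T(f)$ and $\T(g)$ be equivalent. Sources and sinks alternate in both trees. After replacing $g$ by $-g$, if necessary, the equivalence therefore takes sources to sources. Map corresponding strips to each other by the real linear map
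\[
S(\tau)\to S(\tau'),\qquad r+s\tau\mapsto r+s\tau'\qquad(r\in\mathbb R,\ 0\leq s\leq1).
\]
It preserves orientation, horizontal lines, and distances along the sides, and it extends to a homeomorphism of the hexagons. The gluing rules for $f$ and $g$ agree. Our maps thus descend to an orientation preserving homeomorphism of $\D$. It takes orbits to orbits, including the saddles and the boundary arcs.
\end{proof}

\section{Proof of realization}\label{PfReal}

A \emph{gap} of a tree portrait $\T$ at a vertex $e$ is a component of $C_e\setminus\T$. The gaps are the positions where a new leaf can be attached. Edges and separatrices alternate along $C_e$, as we have just seen, so each gap is crossed by one separatrix.

\begin{lem}\label{leaf}
Let $g$ be monic and strongly nondegenerate, of degree $d=n+1\geq2$. Let $\sigma$ be its blow-up orbit with asymptotic direction $\arg w=0$. Let $e$ be the source of $\sigma$, and $G\subset C_e$ the gap crossed by $\sigma$. Then, for all large $a>0$, the polynomial
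\[
f_a(w)=g(w)\,(1-w/a)
\]
is strongly nondegenerate, and $\T(f_a)$ is equivalent to $\T(g)$ with a leaf attached in $G$.
\end{lem}

\begin{proof}[Proof of theorem \ref{Real}]
For $d=2$, take $w^2-1$. Given a planar tree with $d+1\geq 3$ vertices, remove a leaf and realize the remaining tree as $\T(g)$, by induction. Let $G$ be the gap where the leaf belongs. After replacing $g$ by $-g$, if necessary, $G$ lies at a source and is crossed by a blow-up orbit $\sigma$. There are $n$ substitutions $w\mapsto cw$ which make $g$ monic. They differ by $n$-th roots of unity, so one of them gives $\sigma$ the direction $0$. Apply lemma \ref{leaf}, and rescale $w$ to make $f_a$ monic.
\end{proof}

\begin{proof}[Proof of lemma \ref{leaf}]
\emph{Step 1: nondegeneracy.} At the zeros of $g$, the residues of $1/f_a$ converge to those of $1/g$ as $a\to\infty$. At $w=a$, the residue
\[
-a/g(a)=-a^{-n}(1+o(1))
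\]
has negative real part. So $a$ is a sink. Since all residues add up to zero, it suffices to check \eqref{SN} for nonempty sets of zeros of $g$. For proper subsets it follows by continuity. For the full set, the sum of residues is $a/g(a)$, which has positive real part.

\emph{Step 2: the old edges.} Since $f_a\to g$ locally uniformly, the circles around the zeros of $g$ also serve for $f_a$. Each edge of $\T(g)$ crosses the circle around its source at one point. The $f_a$-orbit through that same point still crosses the circle around the same sink, close to the old crossing. These $n$ orbits form a copy of $\T(g)$ with the same cyclic orders, in which $G$ is still a gap.

By theorem \ref{Class}, the tree $\T(f_a)$ has only one more edge. It therefore suffices to show that \emph{the orbit through $a/2$ runs from $e$ to $a$ and crosses $G$.}

\emph{Step 3: forward time.} For $u=w/a$, and with time rescaled by $a^n$, the equation $\dot w=f_a(w)$ becomes
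\[
\dot u=a^{-d}g(au)\,(1-u).
\]
The right hand side converges to $u^d(1-u)$, locally uniformly. For the limit equation, $u=1/2$ flows along the real axis into the hyperbolic sink $u=1$. By continuous dependence, $u=1/2$ lies in the basin of $u=1$ for all large $a$. Thus our orbit ends at $a$.

\emph{Step 4: backward time.} Put $\vartheta=\pi/(4n)$. Fix $R$ so large that
\[
|\arg(g(w)/w^d)|<\pi/12\qquad\text{for }|w|\geq R,
\]
and that the arc $K=\{|w|=R,\ |\arg w|\leq\vartheta\}$ misses $\T(g)$, meets $\sigma$, and lies in the union of $\sigma$ and its two adjacent open sectors. This is possible because each sector has asymptotic opening $\pi/n>\vartheta$.

By lemma \ref{strips}, that union lies in the basin of $e$. The backward $g$-orbits of $K$ thus cross $C_e$ in a connected set which misses $\T(g)$ and meets $\sigma$. In other words, they all cross $G$. Since $K$ is compact and independent of $a$, the backward $f_a$-orbits of $K$ also cross $G$, for large $a$, and then tend to $e$.

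It remains to get from $a/2$ to $K$. Take $a>2R$ and consider the compact region
\[
\Sigma=\{R\leq|w|\leq a/2,\ |\arg w|\leq\vartheta\}.
\]
There $|w/a|\leq1/2$, so $|\arg(1-w/a)|\leq\pi/6$. Consequently
\begin{equation}\label{angle}
\Bigl|\,\arg\frac{f_a(w)}{w}-n\arg w\,\Bigr|<\frac\pi{12}+\frac\pi6=\frac\pi4=n\vartheta\qquad\text{on }\Sigma.
\end{equation}
Now $f_a(w)/w$ is the time derivative of $\log w=\log|w|+\mi\arg w$. By \eqref{angle}, its real part is positive on $\Sigma$, and its imaginary part has the sign $\pm$ where $\arg w=\pm\vartheta$. In backward time, therefore, $\log|w|$ decreases at a rate bounded away from zero, and orbits cannot leave $\Sigma$ through its straight edges. So the backward orbit of $a/2$ reaches $K$. This proves the lemma.
\end{proof}

\section{Proof of prescribed linearizations}\label{PfRes}

We use the following standard fact: fewer than $n$ homogeneous polynomials of positive degree on $\C^n$ have a common zero other than the origin. It follows from the projective dimension theorem; see \cite{Har77}, theorem I.7.2.

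\begin{proof}[Proof of theorem \ref{Res}]
Put $n=d-1$ and $e_0=0$, and consider
\[
N(w)=\sum_{j=0}^n\eta_j\prod_{k\neq j}(w-e_k).
\]
The coefficient of $w^n$ is $\sum\eta_j=0$. The coefficients of $w,\dots,w^{n-1}$ are $n-1$ homogeneous polynomials of positive degree in $(e_1,\dots,e_n)$. Choose a common zero other than the origin. Then $N$ is a constant $c$, and with $f(w)=\prod_j(w-e_j)$ we have
\[
\sum_{j=0}^n\frac{\eta_j}{w-e_j}=\frac{c}{f(w)}.
\]
The indices with $e_j=0$ form a nonempty proper subset. So the left side has a nonzero residue at $0$, and $c\neq0$. The left side has only simple poles, so the $e_j$ are distinct and $f'(e_j)=c/\eta_j$. Finally, multiply all $e_j$ by an $n$-th root of $1/c$. This divides each $f'(e_j)$ by $c$.
\end{proof}

\section{Discussion}\label{Dis}

\subsection{Comparison with earlier proofs}

The realization in \cite{DES05,BD10} glues strips to an abstract surface, supplies charts at the corners and ends, identifies the surface with $\widehat\C$ by uniformization, and shows that the transported vector field is polynomial. That method also prescribes the numbers $\tau_k$, which ours does not. Theorem \ref{Real} does not involve these numbers, and lemma \ref{leaf} shows that none of the four steps is needed for it.

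The sketch in \cite{Fie24} moves the distant zero around a circle. It tracks the leaf through $2(d-1)$ bifurcations, each with a center and a saddle connection. Details are deferred to the sequel \cite{Fie25}; our comparison is with the sketch only. In section \ref{PfReal} the zero is placed at once, the old edges persist by compactness, and the edge count leaves one orbit to be found. No bifurcation occurs, and no separatrix of $f_a$ has to be followed.

For theorem \ref{Class}, the proof in \cite{Fie24} uses the Poincar\'e--Bendixson theorem, Grobman--Hartman linearization, and an adaptation of Morse--Smale stability arguments. Section \ref{PfClass} replaces these by the residue theorem and one linear map for each strip.

\subsection{Weaker nondegeneracy}

Theorem \ref{Class} remains true if we only assume that all $\Re\eta_j\neq0$ and that no orbit runs from $\infty$ to $\infty$. Indeed, the remaining conditions in \eqref{SN} were used only in lemma \ref{limits}. In its proof, let $\delta$ be the least \emph{nonzero} value of $2\pi|\sum_{j\in J}\Re\eta_j|$. A return with integral \eqref{never} then has $s=0$, so the orbit is periodic with period $T$. Since its integral is nonzero, it encloses some $e_j$. The holomorphic map $\Phi^T$ is the identity on the orbit, and hence inside it. Thus $\exp(T/\eta_j)=1$, which contradicts $\Re\eta_j\neq0$.

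\end{document}
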